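\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{A short proof of upper bounds for the formula size of majority
and other symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
Every symmetric Boolean function of $n$ variables is shown to have
formulae of size $O(n^{3.03})$ over the full binary basis and
$O(n^{4.34})$ over the standard basis. This covers majority and all
threshold functions, and the same bounds hold for the counting
function. For a bit of the product of two $n$-bit numbers the exponents
are larger by one. All the bounds of Sergeev's paper of 2012 follow.
The proof uses schoolbook addition, Valiant's amplification and one
decision tree. It needs neither optimal carry save networks nor
numerical search.
\end{abstract}

\section{Introduction}

This note concerns formulae for symmetric functions over two bases:
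$B_2$, consisting of all two-input functions, and
$B_0=\{\wedge,\vee,\neg\}$. The size of a formula is its number of
leaves, and $L_B(f)$ is the least size of a formula for $f$ over $B$.
Leaves may be constants, which affects $L_B$ by a factor of at most
two. Let $L_B(S_n)$ be the maximum of $L_B(f)$ over symmetric functions
of $n$ variables. The counting function $C_n$ lists the bits of
$x_1+\dots+x_n$, and $L_B(C_n)$ is the sum of their complexities.

Upper bounds for these quantities have traditionally come from networks
of carry save adders (CSA)~\cite{kh,ppz0,ppz,pz}. By this method
Sergeev~\cite{s12} obtained the exponents $3.06$ over $B_2$ and $4.54$
over $B_0$ for $C_n$ and for threshold functions, $3.23$ and $4.82$ for
$S_n$, and $4.06$ and $5.54$ for multiplication. His proof designs a
compound CSA for each basis and for each of $C_n$ and $S_n$, exhibits
numerical solutions of nonlinear inequalities for the sizes of the
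inputs, and applies the theory of optimal networks of Paterson,
Pippenger and Zwick.

Later improvements added further ingredients. Modular arithmetic gave
the exponents $3.03$, $4.47$ for $C_n$ and $3.04$, $4.48$ for
$S_n$~\cite{s14}. Binary and ternary CSA networks together with
approximate summation gave, nonconstructively, $2.84$, $3.91$ for $C_n$
and $2.95$, $4.01$ for $S_n$~\cite{s16}.\footnote{These four exponents
and the details of the method of~\cite{s16} are quoted from memory.}

We prove the following statement, which contains all the bounds
of~\cite{s12} and the above bounds of~\cite{s14}.

\medskip\noindent{\bf Theorem.} {\it Both $L_B(S_n)$ and $L_B(C_n)$ are
$O(n^{3.03})$ for $B=B_2$ and $O(n^{4.34})$ for $B=B_0$. Each bit of
the product of two $n$-bit numbers has formulae of size $O(n^{4.03})$
and $O(n^{5.34})$ respectively.}

\medskip
Padding with zero inputs, we may take $n=2^m$. Put $w=x_1+\dots+x_n$,
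and write $[u]_j=\lfloor u/2^j\rfloor \bmod 2$ for bit $j$ of an
integer $u\ge0$. Adding the two halves of $w$ in the schoolbook way
gives
\begin{equation}\label{low}
L_B([w+t]_j)\le K^m\,3^j\qquad\text{for all integers } m,j,t\ge0,
\end{equation}
with $K=7/2$ over $B_2$ (Section~2) and $K=12$ over $B_0$ (Section~3).
So low bits are cheap. A high bit is also cheap once the bit below it
is known, since an approximate value of $w$ then determines it. We
therefore read the bits of $w$ outwards from a middle position $h$. The
cost of a bit falls faster than the number of cases grows, and
(\ref{low}) implies
\begin{equation}\label{red}
L_B(S_n)=O\left(K^m3^h+n^2(n/2^h)^{13/3}\right)
\qquad\text{for every integer } 0\le h\le m.
\end{equation}
This step is common to both bases and is proved in the Appendix, as is
the usual passage to multiplication.

Several of the ideas are borrowed. Supplementing a residue of $w$ by an
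approximate value is the idea of~\cite{s16}, the closest earlier work.
The approximation is Valiant's~\cite{va}. Expanding a symmetric
function in the bits of $w$, with the cheap bits last, goes back
to~\cite{kh,ppz0}. Saving a gate by supplying the XOR of two bits
ready-made occurs in~\cite{st,dkky,s12}. Counting by recursive addition
is classical; I have not seen the early reports~\cite{pi,pe} and claim
no priority for~(\ref{low}).

What this note adds is that a shift $t$ in the induction hypothesis and
the outward order of reading make the ordinary adder sufficient. The
special CSA's, the network theory and the ternary arithmetic drop out,
and a single construction serves $C_n$ and $S_n$. The exponents
of~\cite{s16} are not reached. As in~\cite{s16}, and unlike
in~\cite{s12}, one step is a probabilistic existence argument.

\section{Formulae over $B_2$}

We prove~(\ref{low}) with $K=7/2$ by induction on $m$. For $m=0$ the
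function depends on at most one variable, and one leaf suffices. For
$m\ge1$ write $w+t=a+b$, where
$$ a=t+x_1+\dots+x_{n/2},\qquad b=x_{n/2+1}+\dots+x_n. $$
Put $a_i=[a]_i$, $b_i=[b]_i$ and $Q_i=K^{m-1}3^i$. By the induction
hypothesis, $a_i$ and $b_i$ have formulae of size at most $Q_i$. Let
$c_i$ be the carry into position $i$ when $a$ and $b$ are added. Then
$c_0=0$ and
\begin{equation}\label{add}
c_{i+1}=a_ib_i\vee(a_i\vee b_i)c_i,\qquad
[w+t]_j=(a_j\oplus b_j)\oplus c_j.
\end{equation}

In place of the carry we compute $d_i=a_i\oplus c_i$. Observe that
$$ c_{i+1}=a_i\oplus(a_i\oplus b_i)d_i,\qquad
a_{i+1}\oplus a_i=[a+2^i]_{i+1}. $$
In the first identity both sides equal $a_i$ if $a_i=b_i$, and $c_i$
otherwise. The second holds because adding $2^i$ to $a$ flips bit $i+1$
exactly when $a_i=1$. Hence $d_0=a_0$ and
\begin{equation}\label{gray}
d_{i+1}=[a+2^i]_{i+1}\oplus(a_i\oplus b_i)d_i,\qquad
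[w+t]_j=b_j\oplus d_j.
\end{equation}

The induction hypothesis with the shift $t+2^i$ gives a formula of size
at most $Q_{i+1}=3Q_i$ for $[a+2^i]_{i+1}$. So
$L_{B_2}(d_{i+1})\le 5Q_i+L_{B_2}(d_i)$, and induction on $i$ yields
$L_{B_2}(d_i)\le\frac52Q_i$. By~(\ref{gray}),
$$ L_{B_2}([w+t]_j)\le Q_j+\tfrac52Q_j=K^m3^j, $$
which proves~(\ref{low}).

Take $h=\lfloor 10m/13\rfloor$ in~(\ref{red}). The second term is
$O(n^3)$. The exponent of $n$ in the first is
$\log_2\frac72+\frac{10}{13}\log_23<3.028$. Thus
$L_{B_2}(S_n)=O(n^{3.028})$. Since $C_n$ consists of $m+1$ symmetric
functions, $L_{B_2}(C_n)=O(n^{3.03})$.

\section{Formulae over $B_0$}

We repeat the induction with $K=12$, now using~(\ref{add}) as it
stands. We have $L_{B_0}(c_{i+1})\le4Q_i+L_{B_0}(c_i)$, whence
$L_{B_0}(c_i)\le2Q_i$. The expression $u\oplus v=u\bar v\vee\bar uv$
contains each argument twice, so
$$ L_{B_0}([w+t]_j)\le4Q_j+4Q_j+2\cdot2Q_j=K^m3^j, $$
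which proves~(\ref{low}).

Take $h=\lfloor 6m/13\rfloor$ in~(\ref{red}). The second term is
$O(n^{13/3})$. The exponent of $n$ in the first is
$\log_212+\frac6{13}\log_23<4.32$. Thus $L_{B_0}(S_n)=O(n^{13/3})$ and
$L_{B_0}(C_n)=O(n^{4.34})$.

\section*{Appendix}

Here we derive~(\ref{red}) from~(\ref{low}) and treat multiplication.
All new gates are taken from $B_0$, so the arguments apply to both
bases.

\medskip\noindent{\bf 1. Approximate comparison (Valiant~\cite{va}).}

{\it For real $\tau$ and $0<\varepsilon\le1$ there is a formula
$A_\tau$ of size $O(n^2\varepsilon^{-10/3})$ that equals $1$ when
$w\ge\tau+\varepsilon n$ and $0$ when $w\le\tau-\varepsilon n$.}

If $\tau\notin[0,n]$, a constant will do. Otherwise let
$\varphi=(\sqrt5-1)/2$ and start with a random leaf. It is a uniformly
chosen variable with probability $1/3$, the constant $1$ with
probability $\varphi-\tau/(3n)$, and the constant $0$ in the remaining
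case. Fix an input with $|w-\tau|\ge\varepsilon n$. The leaf equals $1$
with probability $p=\varphi+(w-\tau)/(3n)$.

One step replaces the current random formula by $F_1F_2\vee F_3F_4$,
where the $F_i$ are independent copies of it. This multiplies the size
by $4$ and replaces $p$ by $g(p)=1-(1-p^2)^2$. The map $g$ is
increasing on $[0,1]$, and
$$ g(p)-p=p(1-p)(p^2+p-1),\qquad g'(\varphi)=6-2\sqrt5>1.52>2^{3/5}. $$
So the iterates decrease to $0$ if $p<\varphi$ and increase to $1$ if
$p>\varphi$. Within a fixed neighbourhood of $\varphi$, each step
multiplies $|p-\varphi|$ by at least $2^{3/5}$. Hence $p$ is outside
this neighbourhood after $\frac53\log_2(1/\varepsilon)+O(1)$ steps, and
after $O(1)$ further steps the probability $e$ of a wrong answer is at
most $1/8$.

Both $g(e)$ and $1-g(1-e)$ are at most $4e^2$, so a step replaces $4e$
by at most $(4e)^2$. After $m$ more steps $4e\le2^{-n}$. There are only
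$2^n$ inputs, so some outcome of the random formula is correct on all
those with $|w-\tau|\ge\varepsilon n$. Its size is
$4^{m+(5/3)\log_2(1/\varepsilon)+O(1)}=O(n^2\varepsilon^{-10/3})$.

\medskip\noindent{\bf 2. High bits.}

{\it For $0\le j<m$ and $\sigma\in\{0,1\}$ there is a formula of size
$O(n^2(n/2^j)^{13/3})$ that equals $[w]_{j+1}$ whenever $[w]_j=\sigma$.}

Put $M=2^j$. If $[w]_j=\sigma$, then $w$ lies in an interval
$[iM,(i+1)M)$ with $i\equiv\sigma\pmod2$. These intervals are separated
by gaps of length $M$. With $\varepsilon=M/(2n)$, the formula $A_\tau$
therefore compares $w$ correctly with the midpoint $\tau$ of any gap.
Consequently
$$ [w]_{j+1}=\bigvee_{\substack{0\le i\le n/M\\
i\equiv\sigma+2\ (\mathrm{mod}\ 4)}}
A_{(i-1/2)M}\wedge\overline{A_{(i+3/2)M}}. $$
There are $O(n/M)$ terms, each of size $O(n^2(n/M)^{10/3})$.

\medskip\noindent{\bf 3. Symmetric functions: proof of~(\ref{red}).}

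Let $N=K^m3^h+n^2(n/2^h)^{13/3}$. Any symmetric function is computed by
a decision tree that reads the bits $0,\dots,m$ of $w$. Let round
$r=0,1,2,\dots$ of the tree read the bits in positions
$$ h-2r,\qquad h-2r-1,\qquad h+r+1, $$
in this order, skipping positions outside $0,\dots,m$. By~(\ref{low}),
the first two bits have formulae of size at most $N/9^r$. When the
third is read, bit $h+r$ is already known. Part~2 with $j=h+r$ then
gives a formula for it that is correct on all inputs reaching the node.
Its size is $O(N/2^{13r/3})=O(N/9^r)$.

Turn the tree into a formula: a node with test $G$ and subtrees $F_0$,
$F_1$ becomes $\overline GF_0\vee GF_1$. Round $r$ has at most
$7\cdot8^r$ nodes, and the tree has $2n$ constant leaves. The total size
is therefore
$$ 2n+O\Big(N\sum_{r\ge0}(8/9)^r\Big)=O(N). $$

\medskip\noindent{\bf 4. Multiplication.}

The product of $n$-bit numbers with bits $x_i$ and $y_j$ is
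$$ \sum_s2^sW_s=\sum_{l=0}^m\Big(\sum_s[W_s]_l\,2^{s+l}\Big),
\qquad\text{where } W_s=\sum_{i+j=s}x_iy_j. $$
This is a sum of $m+1$ numbers of length $O(n)$, whose bits have
formulae of size at most $2L_B(S_n)$. Three numbers have the same sum
as their bitwise parity and twice their bitwise majority. Making this
replacement on disjoint triples in parallel, we reach two numbers in
$O(\log m)$ rounds. Each round multiplies the size bound for a bit by
at most $10$. By~(\ref{add}), any bit of the sum of the last two
numbers has a formula that uses each of their bits at most four times.
So a bit of the product has complexity
$O(nL_B(S_n)\log^{O(1)}n)$. With the exponents $3.028$ and $13/3$ from
Sections~2 and~3, this is $O(n^{4.03})$ over $B_2$ and $O(n^{5.34})$
over $B_0$. The theorem is proved.

\begin{thebibliography}{99}

\bibitem{dkky}
Demenkov E., Kojevnikov A., Kulikov A., Yaroslavtsev G. New upper
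bounds on the Boolean circuit complexity of symmetric functions~//
Inf. Proc. Letters. 2010, {\bf 110}(7), 264--267.

\bibitem{kh}
Khrapchenko V. M. The complexity of the realization of symmetrical
functions by formulae~// Math. Notes Acad. Sci. USSR. 1972, {\bf 11},
70--76.

\bibitem{ppz0}
Paterson M., Pippenger N., Zwick U. Faster circuits and shorter
formulae for multiple addition, multiplication and symmetric Boolean
functions~// Proc. 31st IEEE Symp. Found. Comput. Sci. 1990, 642--650.

\bibitem{ppz}
Paterson M., Pippenger N., Zwick U. Optimal carry save networks~//
Boolean Function Complexity. LMS Lecture Note Series, {\bf 169}.
Cambridge University Press, 1992, 174--201.

\bibitem{pz}
Paterson M., Zwick U. Shallow circuits and concise formulae for
multiple addition and multiplication~// Comput. Complexity. 1993,
{\bf 3}, 262--291.

\bibitem{pe}
Peterson G. L. An upper bound on the size of formulae for symmetric
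Boolean functions. Tech. Report 78--03--01. Univ. Washington, 1978.

\bibitem{pi}
Pippenger N. Short formulae for symmetric functions. IBM Research
Report RC 5143, 1974.

\bibitem{s12}
Sergeev I. S. Upper bounds for the formula size of the majority
function. arXiv:1208.3874, 2012.

\bibitem{s14}
Sergeev I. S. Upper bounds on the formula size of symmetric Boolean
functions~// Russian Mathematics. 2014, {\bf 58}(5), 30--42.

\bibitem{s16}
Sergeev I. S. Complexity and depth of formulas for symmetric Boolean
functions~// Vestnik Moskov. Univ. Ser.~1. Mat. Mekh. 2016, no.~3,
53--57 (in Russian).

\bibitem{st}
Stockmeyer L. J. On the combinational complexity of certain symmetric
Boolean functions~// Math. Syst. Theory. 1977, {\bf 10}, 323--336.

\bibitem{va}
Valiant L. G. Short monotone formulae for the majority function~//
J.~Algorithms. 1984, {\bf 5}, 363--366.

\end{thebibliography}
\end{document}
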